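\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\SH}{A_\hbar^{\mathrm{SH}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\title[A short proof of hybrid integrability]{A short proof of hybrid
integrability for the spin Calogero--Moser--Sutherland system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liashyk, Reshetikhin and Sechin proved that the semiclassical limit of the
quantum spin Calogero--Moser--Sutherland system is a hybrid integrable system
over the classical spinless one, and that it reduces to commuting
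Haldane--Shastry Hamiltonians at a fixed point of the classical flows.
We give a short, self-contained proof. It rests on one identity, which
describes how the Hamiltonians change under conjugation by a coordinate.
The constant term of this identity shows that the classical limit is scalar.
The linear term identifies this limit with the trace of a power of the Lax
matrix, and also gives all the spin Hamiltonians explicitly up to scalars.
The fixed point follows from symmetry alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When particles carry spin, a semiclassical limit can make their motion
classical and leave the spins quantum. The spins then evolve along a classical
trajectory, much as electrons follow the nuclei in the Born--Oppenheimer
picture. Liashyk, Reshetikhin and Sechin \cite{LRS} call such systems
\textbf{hybrid}, and study the case when they are integrable.

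Their main result has a general half and a concrete half. The general half says
that commuting quantum Hamiltonians whose classical limits are central define a
hybrid integrable system. The concrete half, which contains the difficulty,
concerns the spin Calogero--Moser--Sutherland (CMS) system. Its Hamiltonians
tend to the scalar Hamiltonians of the classical spinless system, so they define
a hybrid integrable system. The classical flows have a common fixed point, and
there one obtains commuting Hamiltonians of the Haldane--Shastry chain
\cite{Ha,Sh}. In this paper we prove both halves, as theorems \ref{th:general}
and \ref{th:main}. The simplification we offer is in the second.

Three facts have to be established: the classical limit is scalar, it is given
by the Lax matrix, and the equidistant configuration is stationary for all
flows. In \cite{LRS} the first is proved by an induction on products of
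Cherednik--Dunkl operators, the second is taken as known, and the third is a
computation with minors of the Lax matrix. The most economical other treatment
we know is Chalykh's \cite{Ch2}, which is written for the more general elliptic
system. There the first fact goes back to \cite[Lemma 2.2]{EFMV}, whose proof
uses the symmetry of the rational Cherednik algebra exchanging coordinates and
Dunkl operators. One passes from the rational case to the elliptic one
\cite[Proposition 5.1]{Ch1}, and the trigonometric case is reached as a limit.
The third fact is deduced in \cite{Ch2} from a classification of equilibria by
convexity, together with the commutativity of the flows.

Here the first two facts are the coefficients of $\hbar^0$ and $\hbar^1$ in the
identity
\[
  z_1^{-1}f(d_1,\dots,d_n)\,z_1=f(d_1+\hbar,d_2,\dots,d_n),
\]
where $d_j$ are the Cherednik--Dunkl operators and $f$ is a symmetric
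polynomial. The identity is checked by relabelling the particles. The third fact
holds for every function invariant under permutations and rotations. We need no
structure theory of Cherednik algebras, no degeneration, no determinant
identities and no information about spectra or about other equilibria. The
relabelling is a standard relation in Cherednik's theory; we discuss its origin,
and that of the other ingredients, next to the proofs.

In section \ref{sec:general} we recall hybrid integrable systems and prove the
general half, using the construction of Mikhailov and Vanhaecke \cite{MV}.

In section \ref{sec:CMS} we state and prove the theorem on the spin CMS system.

Appendix \ref{app} verifies the classical properties of Cherednik--Dunkl
operators that enter the definition of the quantum system. It is included only
to make the paper self-contained.

Throughout, $\ii=\sqrt{-1}$ and $\hbar$ is a formal variable. An analytic family
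of products is to be replaced by its Taylor series.

\section{Hybrid integrable systems from deformation quantization}
\label{sec:general}

\subsection{Semiclassically hybrid elements}
Let $A_0$ be an associative algebra with center $Z$, and let $A_\hbar$ be the
space $A_0[[\hbar]]$ with an associative product
\[
  a*b=ab+\hbar\, m_1(a,b)+\hbar^2m_2(a,b)+\cdots .
\]
For $x,y\in Z$ and $a\in A_0$ put
\[
  \{x,a\}=\ii\big(m_1(x,a)-m_1(a,x)\big),\qquad
  \{x,y\}_2=-\ii\big(m_2(x,y)-m_2(y,x)\big).
\]
An element $F=F^{(0)}+\hbar F^{(1)}+\cdots$ is \textbf{semiclassically hybrid}
if its classical part $F^{(0)}$ lies in $Z$. These elements form a subalgebra
$\SH$. For two of them, expanding the product gives
\begin{multline}\label{eq:comm}
  \frac{\ii}{\hbar}[F,G]_*=\{F^{(0)},G^{(0)}\}
  +\hbar\Big(\{F^{(0)},G^{(1)}\}-\{G^{(0)},F^{(1)}\}\\
  +\ii\,[F^{(1)},G^{(1)}]-\{F^{(0)},G^{(0)}\}_2\Big)+O(\hbar^2).
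\end{multline}

For $F\in\SH$ the map $\frac{\ii}{\hbar}[F,\cdot\,]_*$ is a derivation of
$A_\hbar$. Modulo $\hbar$ it becomes the derivation
\begin{equation}\label{eq:der}
  a\mapsto\{F^{(0)},a\}+\ii\,[F^{(1)},a]
\end{equation}
of $A_0$, which generates the \textbf{hybrid evolution}. A derivation preserves
the center, so $[\SH,\SH]_*\subset\hbar\SH$. Hence
\[
  \mathcal P(A_0)=\SH/\hbar\SH\simeq Z\oplus A_0/Z
\]
is a commutative Poisson algebra, with product induced by $*$ and bracket
induced by \eqref{eq:comm}.\footnote{This construction is due to \cite{MV}. The
operations on $\mathcal P(A_0)$ used in \cite[Section 2.5]{LRS} are the same
ones, written in components.} Denote the quotient map by
$\sigma(F)=(F^{(0)},F^{(1)}\bmod Z)$.

\subsection{Commutative subalgebras}

\begin{definition}[\cite{LRS}]
Let $\mathcal B\subset Z$ be the algebra generated by independent Poisson
commuting Hamiltonians $H_1^{(0)},\dots,H_n^{(0)}$ of a classical integrable
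system. A \textbf{hybrid integrable system} over it is a homomorphism of Poisson
algebras $\hat\lambda\colon\mathcal B\to\mathcal P(A_0)$ whose first component
is the inclusion $\mathcal B\subset Z$.
\end{definition}

\begin{theorem}[{\cite[Section 6.4]{LRS}}]\label{th:general}
Let $\hat{\mathcal B}\subset\SH$ be a commutative subalgebra and let
$\mathcal B$ be the algebra of its classical parts. Then $\mathcal B$ is Poisson
commutative, and for $F,G\in\hat{\mathcal B}$
\begin{equation}\label{eq:zc-general}
  \{F^{(0)},G^{(1)}\}-\{G^{(0)},F^{(1)}\}+\ii\,[F^{(1)},G^{(1)}]
  =\{F^{(0)},G^{(0)}\}_2 .
\end{equation}
If $\mathcal B$ is the algebra of a classical integrable system, then any lifts
$\widehat H_k\in\hat{\mathcal B}$ of its Hamiltonians define a hybrid integrable
system with $\hat\lambda(H_k^{(0)})=\sigma(\widehat H_k)$.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:comm} vanishes on $\hat{\mathcal B}$, which gives the
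first two claims. For a polynomial $f$ set
$\hat\lambda\big(f(H_1^{(0)},\dots,H_n^{(0)})\big)
=\sigma\big(f(\widehat H_1,\dots,\widehat H_n)\big)$.
This is well defined by independence, and is an algebra homomorphism because
$\sigma$ is one. The Poisson bracket vanishes on its source and on its image.
\end{proof}

The hybrid evolutions \eqref{eq:der} defined by the $\widehat H_k$ are
compatible, being reductions of commuting derivations.

\begin{remark}
In \cite{LRS} the algebra $\mathcal B$ is also assumed to be maximal Poisson
commutative. This plays no role: there, as here, $\hat\lambda$ is built from a
chosen set of independent Hamiltonians. More generally,
$\sigma(\hat{\mathcal B})\to\mathcal B$ is a surjection whose kernel has square
zero, and any algebra section of it can serve as $\hat\lambda$. Thus the theorem
also holds when $\mathcal B$ is the algebra of functions on any smooth affine
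base, by the infinitesimal lifting property.
\end{remark}

\section{The spin Calogero--Moser--Sutherland system as a hybrid system}
\label{sec:CMS}

\subsection{The quantum system and the main theorem}

\subsubsection{}
Consider $n\ge2$ particles on a circle, with coordinates $z_j=e^{\ii q_j}$ and
momenta $\hat p_j=\hbar z_j\partial/\partial z_j$. The coefficients of all
differential operators will lie in $R[\hbar]$, where
$R=\mathbb C[z_j^{\pm1},(z_i-z_j)^{-1}]$. We adjoin permutations $K_w$,
$w\in S_n$, with
\[
  K_vK_w=K_{vw},\qquad K_wz_j=z_{w(j)}K_w,\qquad K_w\hat p_j=\hat p_{w(j)}K_w .
\]
Each element of the resulting algebra is uniquely a sum $\sum_wx_wK_w$ with
differential operators $x_w$. We write $e$ for the identity permutation and
$K_{ij}$ for the transposition $(i\,j)$, with the convention $(i\,i)=e$.

The \textbf{Cherednik--Dunkl operators} are
\begin{equation}\label{eq:d}
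  d_j=\hat p_j+\sum_{i\ne j}\frac{z_{\max(i,j)}}{z_i-z_j}\,K_{ij}.
\end{equation}
The definition of the quantum system uses the following classical fact
\cite{Du,C1,BGHP}, proved in appendix \ref{app}.

\begin{lemma}\label{lem:standard}
The operators $d_j$ commute with each other, and symmetric polynomials in them
commute with all $K_w$.
\end{lemma}

\subsubsection{}
Let the spin space $V$ carry any finite-dimensional representation $\rho$ of
$S_n$. For $X=\sum_wx_wK_w$ put $\widehat X=\sum_wx_w\,\rho(w)^{-1}$. This
matrix differential operator agrees with $X$ on $V$-valued functions fixed by
all $K_w\rho(w)$. If $Y=\sum_wy_wK_w$ commutes with permutations, then
$XY=\sum_vx_vYK_v=\sum_{v,w}x_vy_wK_{wv}$, so
$\widehat{XY}=\widehat X\widehat Y$. Therefore the elements
\[
  H_k=\frac1k\sum_{j=1}^nd_j^k=\sum_{w\in S_n}h_{k,w}K_w,\qquad k\ge1,
\]
give commuting operators $\widehat H_k$, the \textbf{spin CMS Hamiltonians}.
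The first two are
\begin{equation}\label{eq:H2}
  \widehat H_1=\sum_j\hat p_j,\qquad
  \widehat H_2=\frac12\sum_j\hat p_j^2
   -\sum_{i<j}\frac{z_iz_j}{(z_i-z_j)^2}\big(1-\hbar\,\rho((i\,j))\big).
\end{equation}
The physical cases are $V=(\mathbb C^N)^{\otimes n}$ and
$\rho((i\,j))=\pm P_{ij}$, where $P_{ij}$ exchanges two spins.\footnote{With
the signs in \eqref{eq:d}, the Hamiltonians displayed in \cite[Section 9]{LRS}
correspond to $\rho((i\,j))=-P_{ij}$. Since $\rho$ is arbitrary, both signs are
covered.}

\subsubsection{}
Identify differential operators with their Weyl symbols in the variables
$(p,q)$. This puts us in the setting of section \ref{sec:general}, with
$A_0=R[p]\otimes\End(V)$, $Z=R[p]$ and the Moyal product. Here
\[
  \{x,a\}=\sum_j\Big(\frac{\partial x}{\partial p_j}\frac{\partial a}{\partial q_j}
   -\frac{\partial x}{\partial q_j}\frac{\partial a}{\partial p_j}\Big),
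  \qquad \{x,y\}_2=0,
\]
the latter because the term $m_2$ of the Moyal product is symmetric on scalar
symbols. Write
\[
  \widehat H_k=H_k^{(0)}+\hbar H_k^{(1)}+O(\hbar^2),\qquad
  h_{k,w}=h_{k,w}^{(0)}+\hbar\,h_{k,w}^{(1)}+O(\hbar^2).
\]
The Hamiltonians of the classical spinless CMS system are $\frac1k\Tr L^k$,
where $L$ is the $n\times n$ \textbf{Lax matrix}
\[
  L_{ii}=p_i,\qquad L_{ij}=\frac{z_i}{z_i-z_j}\quad(i\ne j).
\]

\begin{theorem}[{\cite[Section 9]{LRS}}]\label{th:main}
For all $k,l\ge1$ the following holds.
\begin{enumerate}
\item[(a)] $H_k^{(0)}$ is the scalar $\frac1k\Tr L^k$.
\item[(b)] The operators $\widehat H_1,\dots,\widehat H_n$ define a hybrid
integrable system over the classical spinless CMS system, and\footnote{By (a),
using normal ordering in place of Weyl ordering changes $H_k^{(1)}$ by a scalar
function. Then \eqref{eq:zc} holds modulo scalars, and the rest of the theorem
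is unaffected.}
\begin{equation}\label{eq:zc}
  \{H_k^{(0)},H_l^{(1)}\}-\{H_l^{(0)},H_k^{(1)}\}+\ii\,[H_k^{(1)},H_l^{(1)}]=0 .
\end{equation}
Equivalently, the operators $\partial/\partial t_k+\ii H_k^{(1)}(x(\mathbf t))$
commute along every classical multi-time trajectory $x(\mathbf t)$.
\item[(c)] Let $x_*$ be the point $p_j=0$, $q_j=2\pi j/n$. The restriction of
$H_k^{(0)}$ to the subspace $\sum_jp_j=0$ has a critical point at $x_*$. Thus
all classical flows fix $x_*$ up to a rigid rotation.
\item[(d)] $[H_k^{(1)}(x_*),H_l^{(1)}(x_*)]=0$. For $\rho((i\,j))=-P_{ij}$ this
commuting family contains the Haldane--Shastry Hamiltonian
\[
  H_2^{(1)}(x_*)=\sum_{i<j}\frac{P_{ij}}{4\sin^2\big(\pi(i-j)/n\big)} .
\]
\end{enumerate}
\end{theorem}

\subsection{Conjugation by a coordinate}
Formula \eqref{eq:d} depends on an ordering of the particles. Conjugation by
$z_1$ moves the first particle to the last place, and a symmetric polynomial
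does not notice the change.

\begin{lemma}\label{lem:shift}
For every symmetric polynomial $f$,
\[
  z_1^{-1}f(d_1,\dots,d_n)\,z_1=f(d_1+\hbar,d_2,\dots,d_n).
\]
\end{lemma}

\begin{proof}
We have $z_1(\hat p_1+\hbar)z_1^{-1}=\hat p_1$ and
$z_1(z_iK_{1i})z_1^{-1}=z_1K_{1i}$. All other terms in \eqref{eq:d} commute with
$z_1$. So $z_1(d_j+\hbar\delta_{1j})z_1^{-1}$ is again given by \eqref{eq:d},
with the maximum now taken in the order $2<3<\dots<n<1$. In terms of the cycle
$c\colon j\mapsto j+1 \pmod n$, this says
\begin{equation}\label{eq:rot}
  z_1(d_j+\hbar\delta_{1j})z_1^{-1}=K_c\,d_{j-1}K_c^{-1},\qquad d_0:=d_n .
\end{equation}
Apply $f$ to both sides. On the right we get $K_cf(d)K_c^{-1}=f(d)$.
\end{proof}

Relation \eqref{eq:rot} is the relation satisfied by the affine generator
$z_1^{-1}K_c$ of the degenerate double affine Hecke algebra \cite{C2}. Knop and
Sahi \cite{KS} used it to generate nonsymmetric Jack polynomials.

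\subsection{The semiclassical limit}

\begin{proof}[Proof of theorem \ref{th:main}(a)]
For power sums, lemma \ref{lem:shift} reads
\begin{equation}\label{eq:key}
  \sum_w\big(z_1^{-1}h_{k,w}\,z_{w(1)}-h_{k,w}\big)K_w
  =\frac{(d_1+\hbar)^k-d_1^k}{k}=\hbar\,d_1^{k-1}+O(\hbar^2).
\end{equation}

\emph{Order $\hbar^0$.} We get $(z_{w(1)}/z_1-1)\,h_{k,w}^{(0)}=0$, so
$h_{k,w}^{(0)}=0$ whenever $w(1)\ne1$. Every $w\ne e$ is conjugate to such a
permutation, and $H_k$ commutes with $S_n$. Hence $h_{k,w}^{(0)}=0$ for all
$w\ne e$, and $H_k^{(0)}=h_{k,e}^{(0)}$ is a symmetric scalar function.

\emph{Order $\hbar^1$.} The classical limit of $d_1$ is $D=\sum_iL_{i1}K_{i1}$.
Conjugation by $z_1$ replaces $\hat p_1$ by $\hat p_1+\hbar$ in $h_{k,e}$, and
the other $h_{k,w}$ are divisible by $\hbar$. So \eqref{eq:key} gives
\begin{equation}\label{eq:first}
  \frac{\partial H_k^{(0)}}{\partial p_1}
  +\sum_{w\ne e}\Big(\frac{z_{w(1)}}{z_1}-1\Big)h_{k,w}^{(1)}K_w=D^{k-1}.
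\end{equation}
We have $K_wD=\sum_iL_{i,w(1)}K_{i,w(1)}K_w$, and the permutation in the $i$-th
term sends $1$ to $i$. Iterating, we obtain
\begin{equation}\label{eq:walk}
  D^{k-1}=\sum_{i_2,\dots,i_k}L_{i_ki_{k-1}}\cdots L_{i_2i_1}\,
   K_{i_ki_{k-1}}\cdots K_{i_2i_1},\qquad i_1=1,
\end{equation}
where the permutation in each term sends $1$ to $i_k$. Now add up, on both sides
of \eqref{eq:first}, the coefficients of all $K_w$ with $w(1)=1$. The result is
$\partial H_k^{(0)}/\partial p_1=(L^{k-1})_{11}$. By symmetry the same holds for
every index $j$. Finally, adding a constant to all momenta adds that constant to
all $d_j$, whence
\[
  kH_k^{(0)}=\sum_j\frac{\partial H_{k+1}^{(0)}}{\partial p_j}
  =\sum_j(L^k)_{jj}=\Tr L^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}(b)]
By (a), the commuting operators $\widehat H_k$ are semiclassically hybrid. The
functions $H_1^{(0)},\dots,H_n^{(0)}$ are independent, since their leading terms
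in $p$ are $\frac1k\sum_jp_j^k$. So theorem \ref{th:general} applies, and
\eqref{eq:zc-general} becomes \eqref{eq:zc}. The last statement follows because
$\partial/\partial t_k$ acts as $\{H_k^{(0)},\cdot\,\}$ along a trajectory.
\end{proof}

In the language of Cherednik algebras, the order $\hbar^0$ says that symmetric
polynomials in the $d_j$ are central at $\hbar=0$, which is well known there
\cite{EG,Ob}. The link between one Dunkl operator and the Lax matrix, which
underlies \eqref{eq:walk}, is also known \cite{BGHP,Ch1}. Our point is that the
single equation \eqref{eq:key} gives both the centrality and the value of the
central element. It gives the spin Hamiltonians as well.

\begin{remark}\label{rem:explicit}
Let $w\ne e$, and choose any $j$ with $w(j)\ne j$. Compare the coefficients of
$K_w$ in \eqref{eq:first} and \eqref{eq:walk}, with the index $1$ renamed $j$.
Since $(z_{w(j)}/z_j-1)^{-1}=-L_{j,w(j)}$, we find
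\begin{equation}\label{eq:explicit}
  h_{k,w}^{(1)}=-\sum L_{i_1i_k}L_{i_ki_{k-1}}\cdots L_{i_2i_1},
\end{equation}
summed over all sequences with $i_1=j$ and
$(i_k\,i_{k-1})\cdots(i_2\,i_1)=w$. Up to a scalar,
$H_k^{(1)}=\sum_{w\ne e}h_{k,w}^{(1)}\rho(w)^{-1}$, so \eqref{eq:explicit}
determines the homomorphism $\hat\lambda$ completely. For example,
\[
  h^{(1)}_{2,(i\,j)}=-L_{ij}L_{ji},\quad
  h^{(1)}_{3,(i\,j)}=-(p_i+p_j)L_{ij}L_{ji},\quad
  h^{(1)}_{3,(l\,j)(j\,i)}=-L_{il}L_{lj}L_{ji}
\]
for distinct $i,j,l$. These are the two Hamiltonians written out in
\cite[Section 9.2]{LRS}.
\end{remark}

\subsection{The fixed point and the Haldane--Shastry chain}

\begin{proposition}\label{prop:fixed}
Let $G(p,q)$ be a smooth function invariant under permutations of the particles
and under the rotations $q_j\mapsto q_j+t$. Then $dG(x_*)=v\sum_jdp_j$ for some
number $v$.
\end{proposition}

\begin{proof}
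The map $(p_j,q_j)_j\mapsto(p_{j+1},\,q_{j+1}-2\pi/n)_j$, with indices modulo
$n$ and angles modulo $2\pi$, preserves $G$ and fixes $x_*$. Hence neither
$\frac{\partial G}{\partial p_j}(x_*)$ nor
$\frac{\partial G}{\partial q_j}(x_*)$ depends on $j$. The latter numbers add up
to zero by rotation invariance, so they vanish.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}(c) and (d)]
The operators \eqref{eq:d} are invariant under rotations, and hence so are
$H_k^{(0)}$ and $H_k^{(1)}$. Proposition \ref{prop:fixed} gives
$dH_k^{(0)}(x_*)=v_k\sum_jdp_j$, which is (c). It follows that
\[
  \{H_k^{(0)},H_l^{(1)}\}(x_*)
  =v_k\sum_j\frac{\partial H_l^{(1)}}{\partial q_j}(x_*)=0
\]
for all $k,l$. So at $x_*$ only the commutator survives in \eqref{eq:zc}, and it
must vanish. The formula for $H_2^{(1)}(x_*)$ follows from \eqref{eq:H2} and
$(z_i-z_j)^2/(z_iz_j)=-4\sin^2\frac{q_i-q_j}{2}$.
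\end{proof}

Obtaining a spin chain by freezing the particles is an idea of Polychronakos
\cite{Po}. For the classical equilibrium see \cite{Ru}, and for the other
degenerate Liouville tori see \cite{LMRS}. The cyclic symmetry of $x_*$ is
already used in \cite[Appendix D]{LRS} to compare minors of the Lax matrix.
Applied to the whole differential, as above, it makes the minors unnecessary.
The passage from (b) and (c) to (d) is that of \cite{LRS} and \cite{Ch2}; see
\cite{KL} for spin Ruijsenaars systems. Earlier, Talstra and Haldane \cite{TH}
derived the commutativity of the frozen Hamiltonians from the representation
theory of the Yangian. They computed these Hamiltonians for $k\le4$ and expected
that a simpler method of computation should exist. Formula \eqref{eq:explicit}
at $x_*$ gives them, up to scalars, for every $k$.

\appendix
\section{The proof of lemma \ref{lem:standard}}\label{app}

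Let $s=(i\ i{+}1)$ and $K=K_s$. Conjugation by $K$ relabels \eqref{eq:d}, and
changes the maximum only for the pair $\{i,i+1\}$. As
$\frac{z_i}{z_i-z_{i+1}}-\frac{z_{i+1}}{z_i-z_{i+1}}=1$, we get
\begin{equation}\label{eq:hecke}
  Kd_iK=d_{i+1}+K,\qquad Kd_{i+1}K=d_i-K,\qquad Kd_jK=d_j\quad(j\ne i,i+1).
\end{equation}
In particular, $K$ commutes with $d_i+d_{i+1}$.

Put $C_{jl}=[d_j,d_l]$ for $j\ne l$. Then $KC_{jl}K=C_{s(j)s(l)}$. This is
immediate from \eqref{eq:hecke} unless $\{j,l\}=\{i,i+1\}$, and in that case
\[
  [d_{i+1}+K,\,d_i-K]=[d_{i+1},d_i]+[K,\,d_i+d_{i+1}]=[d_{i+1},d_i].
\]
Therefore $K_wC_{jl}K_w^{-1}=C_{w(j)w(l)}$ for all $w$. Relation \eqref{eq:rot}
was read off directly from \eqref{eq:d}, so we may use it here. It gives
\[
  z_1C_{jl}z_1^{-1}=K_c\,C_{j-1,l-1}K_c^{-1}=C_{jl}.
\]
Thus all $C_{jl}$ commute with $z_1$ and, after conjugating by permutations,
with every $z_m$.

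Write $C_{jl}=\sum_wx_wK_w$. Then $x_wz_{w(m)}=z_mx_w$ for all $m$, and
comparing principal symbols shows that $x_w=0$ for $w\ne e$. If $gK_{jl}$ is the
term of $d_j$ containing $K_{jl}$, then the corresponding term of $d_l$ is
$-gK_{jl}$. So the coefficient of $K_e$ is $\hat p_j\hat p_l-(gK_{jl})^2$ in
both $d_jd_l$ and $d_ld_j$. Hence $x_e=0$ too, and the $d_j$ commute.

By \eqref{eq:hecke},
\[
  Kd_id_{i+1}=(d_{i+1}K+1)d_{i+1}=d_{i+1}(d_iK-1)+d_{i+1}=d_id_{i+1}K .
\]
A symmetric polynomial in $d_1,\dots,d_n$ is a polynomial in $d_i+d_{i+1}$,
$d_id_{i+1}$ and the remaining $d_j$, so it commutes with $K$. Adjacent
transpositions generate $S_n$, and the lemma follows. \qed

\begin{thebibliography}{EFMV}

\bibitem[BGHP]{BGHP} D. Bernard, M. Gaudin, F. D. M. Haldane, V. Pasquier,
\emph{Yang--Baxter equation in long-range interacting systems},
J. Phys. A \textbf{26} (1993), 5219--5236.

\bibitem[Ch1]{Ch1} O. Chalykh,
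\emph{Quantum Lax pairs via Dunkl and Cherednik operators},
Comm. Math. Phys. \textbf{369} (2019), 261--316; arXiv:1804.01766.

\bibitem[Ch2]{Ch2} O. Chalykh,
\emph{Integrability of the Inozemtsev spin chain}, arXiv:2407.03276.

\bibitem[C1]{C1} I. Cherednik,
\emph{A unification of Knizhnik--Zamolodchikov and Dunkl operators via affine
Hecke algebras}, Invent. Math. \textbf{106} (1991), 411--431.

\bibitem[C2]{C2} I. Cherednik, \emph{Double affine Hecke algebras},
London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge Univ. Press, 2005.

\bibitem[Du]{Du} C. F. Dunkl,
\emph{Differential-difference operators associated to reflection groups},
Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem[EFMV]{EFMV} P. Etingof, G. Felder, X. Ma, A. Veselov,
\emph{On elliptic Calogero--Moser systems for complex crystallographic
reflection groups}, J. Algebra \textbf{329} (2011), 107--129; arXiv:1003.4689.

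\bibitem[EG]{EG} P. Etingof, V. Ginzburg,
\emph{Symplectic reflection algebras, Calogero--Moser space, and deformed
Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem[Ha]{Ha} F. D. M. Haldane,
\emph{Exact Jastrow--Gutzwiller resonating-valence-bond ground state of the
spin-$\frac12$ antiferromagnetic Heisenberg chain with $1/r^2$ exchange},
Phys. Rev. Lett. \textbf{60} (1988), 635--638.

\bibitem[KL]{KL} R. Klabbers, J. Lamers,
\emph{Modular families of elliptic long-range spin chains from freezing},
arXiv:2507.13104.

\bibitem[KS]{KS} F. Knop, S. Sahi,
\emph{A recursion and a combinatorial formula for Jack polynomials},
Invent. Math. \textbf{128} (1997), 9--22.

\bibitem[LMRS]{LMRS} A. Liashyk, G. Ma, N. Reshetikhin, I. Sechin,
\emph{Low-dimensional tori in Calogero--Moser--Sutherland systems},
arXiv:2506.16610.

\bibitem[LRS]{LRS} A. Liashyk, N. Reshetikhin, I. Sechin,
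\emph{Quantum integrable systems on a classical integrable background},
arXiv:2405.17865.

\bibitem[MV]{MV} A. V. Mikhailov, P. Vanhaecke,
\emph{Commutative Poisson algebras from deformations of noncommutative
algebras}, arXiv:2402.16191.

\bibitem[Ob]{Ob} A. Oblomkov,
\emph{Double affine Hecke algebras and Calogero--Moser spaces},
Represent. Theory \textbf{8} (2004), 243--266; arXiv:math/0303190.

\bibitem[Po]{Po} A. P. Polychronakos,
\emph{Lattice integrable systems of Haldane--Shastry type},
Phys. Rev. Lett. \textbf{70} (1993), 2329--2331.

\bibitem[Ru]{Ru} S. N. M. Ruijsenaars,
\emph{Action-angle maps and scattering theory for some finite-dimensional
integrable systems III. Sutherland type systems and their duals},
Publ. RIMS \textbf{31} (1995), 247--353.

\bibitem[Sh]{Sh} B. S. Shastry,
\emph{Exact solution of an $S=\frac12$ Heisenberg antiferromagnetic chain with
long-ranged interactions}, Phys. Rev. Lett. \textbf{60} (1988), 639--642.

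\bibitem[TH]{TH} J. C. Talstra, F. D. M. Haldane,
\emph{Integrals of motion of the Haldane--Shastry model},
J. Phys. A \textbf{28} (1995), 2369--2377; arXiv:cond-mat/9411065.

\end{thebibliography}

\end{document}
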